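\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\smash{\overline{\R}}^N}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title[A short existence proof in Calculus of Variations in $L^\infty$]{A short proof of the existence of Absolutely Minimising generalised solutions in one-dimensional vectorial Calculus of Variations in $L^\infty$}
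\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E_\infty(u,A)=\|\sL(\cdot,u,\D u)\|_{L^\infty(A)}$ act on maps $u:\Om\subseteq\R\to\R^N$. For a class of Lagrangians motivated by Data Assimilation, Katzourakis proved that arbitrary endpoint data are attained by a map which is at once

\noindent i) an Absolute Minimiser of $E_\infty$,

\noindent ii) a $\mD$-solution of the associated ODE system,

\noindent iii) a strong $W^{1,q}$ limit of minimisers of the $L^m$ functionals, and

\noindent iv) of class $C^2$ off a closed nowhere dense set.

\noindent We give a short and elementary proof. A scalar identity for the energy density bounds the $L^m$ minimisers in $C^{1,1/2}$ uniformly for large $m$, and shows that they solve the limiting system up to an error $O(m^{-1/2})$. All four assertions then follow by uniform convergence.
\end{abstract}

\maketitle

\tableofcontents

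\section{Introduction}

The minimisation of supremal functionals goes back to Aronsson \cite{A1,A2}, who studied real functions of one variable. For maps on a bounded open interval $\Om$, the functional is
\begin{equation}\label{Einf}
E_\infty(u,A):=\big\|\sL(\cdot,u,\D u)\big\|_{L^\infty(A)},\qquad u:\Om\to\R^N,\quad A\subseteq\Om .
\end{equation}
A Lipschitz map $u$ is an \emph{Absolute Minimiser} if
\begin{equation}\label{AM}
E_\infty(u,\Om')\le E_\infty(u+\phi,\Om')\quad\text{for all }\phi\in W^{1,\infty}_0(\Om',\R^N)
\end{equation}
and all open $\Om'\Subset\Om$. The usual way to find one, already suggested in \cite{A1}, is to minimise
\begin{equation}\label{Em}
E_m(u,A):=\int_A\sL(\cdot,u,\D u)^m
\end{equation}
and let $m\to\infty$. Barron--Jensen--Wang \cite{BJW} obtained vectorial Absolute Minimisers in this way for Lagrangians vanishing at zero gradient. The complete system of equations associated to \eqref{Einf} was derived by Katzourakis \cite{K1}.

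In \cite{K}, motivated by Data Assimilation, Katzourakis considered the Lagrangians
\begin{equation}\label{L}
\sL(x,\eta,P)=\sH\Big(x,\eta,\frac12|W|^2\Big),\qquad W:=P-\sV(x,\eta).
\end{equation}
For these the system is $\mF_\infty(\cdot,u,\D u,\D^2u)=0$, where
\begin{equation}\label{F}
\begin{split}
\mF_\infty(x,\eta,P,X):={}&\sH_p^2|W|^2\big(X-\sV_\eta P-\sV_x\big)+\sH_p\big(\sH_x+\sH_\eta\cdot P\big)W\\
&-\sH_p\big(|W|^2I-W\otimes W\big)\big(\sH_\eta-\sH_p\sV_\eta^\top W\big).
\end{split}
\end{equation}
Subscripts denote partial derivatives. Those of $\sH=\sH(x,\eta,p)$ are evaluated at $(x,\eta,\frac12|W|^2)$, and those of $\sV$ at $(x,\eta)$. Solutions need not be twice differentiable, so the system is understood in the sense of the $\mD$-solutions of \cite{K2}.

The aim of this paper is a short proof of the main result of \cite{K}, in the following slightly stronger form.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{K}}]\label{main}
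Let $\Om\subseteq\R$ be a bounded open interval and $N\geq1$. Let
\[
\sH:\overline\Om\times\R^N\times[0,\infty)\to[1,\infty),\qquad \sV:\overline\Om\times\R^N\to\R^N
\]
be respectively $C^2$ and $C^1$ up to the boundary. Suppose that
\begin{equation}\label{hyp}
\left\{\
\begin{aligned}
&c_0\le\sH_p\le\kappa(|\eta|), &\qquad& 2p\sH_{pp}+\sH_p\ge c_0,\\
&|\sH_\eta|\le\kappa(|\eta|)(1+p), && |\sV|\le C_0(1+|\eta|),
\end{aligned}
\right.
\end{equation}
for some constants $c_0,C_0>0$ and a continuous increasing function $\kappa$. Let $b:\R\to\R^N$ be affine.

Then for each integer $m\ge2$ the functional $E_m(\cdot,\Om)$ has a minimiser $u^m$ over $W^{1,2m}_b(\Om,\R^N)$, and every minimiser lies in $C^2(\Om,\R^N)$. For any choice of minimisers, every subsequence of $(u^m)$ has a further subsequence converging to a map $u^\infty\in W^{1,\infty}_b(\Om,\R^N)$, and the following hold.
\begin{enumerate}
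\item $u^\infty$ is an Absolute Minimiser. In fact it satisfies \eqref{AM} for every open $\Om'\subseteq\Om$.

\item $u^\infty$ is a $\mD$-solution (Definition \ref{Dsol}) of $\mF_\infty(\cdot,u,\D u,\D^2u)=0$ on $\Om$.

\item The convergence holds in $C^1(\overline\Om,\R^N)$, and hence strongly in $W^{1,q}(\Om,\R^N)$ for every $q\geq 1$. Moreover, $u^\infty\in C^{1,1/2}(\overline\Om,\R^N)$.

\item Let $S$ be the boundary, relative to $\overline\Om$, of the set
\[
Z:=\big\{x\in\overline\Om:\ \D u^\infty(x)=\sV(x,u^\infty(x))\big\}.
\]
Then $S$ is compact and nowhere dense, and $u^\infty$ is $C^2$ on the open set $\Om_\infty:=\Om\setminus S$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite{K} imply \eqref{hyp}. They also ask for sublinear growth of $\sV$ and for growth bounds on $\sH_x,\sH_{pp},\sH_{p\eta},\sH_{px}$, none of which we need. In item (4), the set $\Om\setminus\Om_\infty=S\cap\Om$ is the boundary of $\{\D u^\infty=\sV(\cdot,u^\infty)\}$ in $\Om$. It is called compact in the statement in \cite{K}, and relatively compact in the discussion that follows it. The correct reading is that it is closed in $\Om$ with compact closure in $\overline\Om$, since it can accumulate at an endpoint (Example \ref{ex}).

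The proof in \cite{K} starts from weak convergence of $\D u^m$. Item (1) then requires comparison maps with affine boundary layers and an analysis of difference quotients at the endpoints. Abugirda--Katzourakis \cite{AK} streamlined that argument and extended it to level-convex Lagrangians, without treating items (2)--(4). For those items, \cite{K} proves that $u^m$ is $C^2$ by an integrability iteration and difference quotients. It then shows that the moduli $|\D u^m-\sV(\cdot,u^m)|$ converge uniformly, and assembles strong convergence from two separate regions by Vitali's theorem.

We instead prove compactness in $C^1$ at the outset. The energy density $\ell_m=\sL(\cdot,u^m,\D u^m)$ and the momentum $\si_m=\sL_P(\cdot,u^m,\D u^m)$ satisfy a scalar identity which gives, for large $m$,
\begin{equation}\label{key}
\big(1+m|\si_m|^2\big)\,|\D\ell_m|\le C\quad\text{on }\Om .
\end{equation}
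This one inequality yields both the equicontinuity of $\D u^m$ and the limiting system. Absolute minimality then follows by comparing $u^m$ with $u^m+\phi$. No comparison map has to be built, and no lower semicontinuity result for $E_\infty$ is needed.

Several ideas are borrowed. The closest precursor of \eqref{key} is the $L^q$ bound on $|w|^2\D w$, where $w=\D u^m-\sV(\cdot,u^m)$, in \cite[Section 6]{K}; there it is used to obtain compactness of $|w|^3$. The separate treatment of $Z$ and its complement in the last step also comes from \cite{K}. Splitting the equations into parts parallel and normal to $\sL_P$ is an idea of \cite{K1}. Our argument for the $C^2$ regularity of $u^m$ is the classical one of Weierstrass, Hilbert and Tonelli, see \cite[Chapter 4]{BGH}. No result of \cite{K} or \cite{AK} is used.

\section{Basics and $\mD$-solutions}

We write $W^{1,q}_b=b+W^{1,q}_0$. The letter $C$ denotes constants which may change between occurrences but never depend on $m$. For a map $u$ we set
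\[
\ell:=\sL(\cdot,u,\D u),\qquad \si:=\sL_P(\cdot,u,\D u),
\]
and we omit the argument $(\cdot,u,\D u)$ from the other derivatives of $\sL$. When $u=u^m$ we write $\ell_m$ and $\si_m$.

Differentiating \eqref{L} gives
\begin{equation}\label{der}
\sL_P=\sH_pW,\qquad \sL_\eta=\sH_\eta-\sH_p\sV_\eta^\top W,\qquad \sL_{PP}=\sH_pI+\sH_{pp}W\otimes W.
\end{equation}
Thus $\sL$ and $\sL_P$ are $C^1$ up to the boundary. Each eigenvalue of $\sL_{PP}$ equals $\sH_p$ or $\sH_p+2p\sH_{pp}$, and $\sL\ge1+\frac{c_0}2|W|^2$. Hence \eqref{hyp} implies
\begin{equation}\label{conv}
\sL_{PP}\ge c_0I,\qquad |P|\le C\big(\sL+|\eta|\big),
\end{equation}
and, for each $r>0$,
\begin{equation}\label{growth}
|P|^2\le C_r\sL,\qquad \sL+|\sL_\eta|+|\sL_P|\le C_r\big(1+|P|^2\big)\qquad\text{when }|\eta|\le r.
\end{equation}

Beyond elementary analysis we use only Tonelli's semicontinuity theorem \cite[Chapter 3]{BGH}: \emph{if $f\in C^1(\overline\Om\times\R^N\times\R^N)$ is non-negative and convex in its last variable, then $u\mapsto\int_\Om f(\cdot,u,\D u)$ is sequentially weakly lower semicontinuous on $W^{1,q}(\Om,\R^N)$ for $1\le q<\infty$.}

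Finally we recall the notion of solution from \cite{K,K2}. Let $\Rb=\R^N\cup\{\infty\}$ be the one-point compactification of $\R^N$. Put $\D^{1,h}v:=(v(\cdot+h)-v)/h$, where $v$ is extended by zero outside $\Om$.

\begin{definition}\label{Dsol}
Let $u\in W^{1,\infty}(\Om,\R^N)$. A \emph{diffuse second derivative} of $u$ is a weakly* measurable map $\vartheta$ from $\Om$ to the probability measures on $\Rb$ such that, for some sequence $0\neq h_i\to0$,
\begin{equation}\label{young}
\int_\Om\Phi\big(x,\D^{1,h_i}\D u(x)\big)\,dx\longrightarrow\int_\Om\int_{\Rb}\Phi(x,X)\,d[\vartheta(x)](X)\,dx
\end{equation}
for all $\Phi\in L^1(\Om,C^0(\Rb))$. The map $u$ is a \emph{$\mD$-solution} of $\mF_\infty(\cdot,u,\D u,\D^2u)=0$ if, for every such $\vartheta$ and a.e.\ $x\in\Om$,
\[
\mF_\infty\big(x,u(x),\D u(x),X\big)=0\quad\text{for all }X\in\operatorname{supp}(\vartheta(x))\setminus\{\infty\}.
\]
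\end{definition}

\section{Two identities for the equations in $L^m$}

The Euler--Lagrange system of \eqref{Em} is $\D(\ell^{m-1}\si)=\ell^{m-1}\sL_\eta$. For $C^2$ maps it is equivalent to
\begin{equation}\label{EL}
\D\si=\sL_\eta-\frac{m-1}{\ell}\,(\D\ell)\,\si .
\end{equation}
The function
\[
R(x,\eta,P):=\sL_x+\sL_\eta\cdot P+\big(\sL_{PP}^{-1}\sL_P\big)\cdot\big(\sL_\eta-\sL_{Px}-\sL_{P\eta}P\big)
\]
is continuous on $\overline\Om\times\R^N\times\R^N$ and does not depend on $m$.

\begin{lemma}[The identities]\label{ids}
Every solution $u\in C^2(\Om,\R^N)$ of \eqref{EL} satisfies
\begin{align}
\Big(1+\frac{m-1}{\ell}\,\si\cdot\sL_{PP}^{-1}\si\Big)\D\ell&=R(\cdot,u,\D u),\label{id1}\\
\mF_\infty(\cdot,u,\D u,\D^2u)&=(\D\ell)\,\si.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
By the chain rule,
\[
\D\ell=\sL_x+\sL_\eta\cdot\D u+\si\cdot\D^2u,\qquad
\D^2u=\sL_{PP}^{-1}\big(\D\si-\sL_{Px}-\sL_{P\eta}\D u\big).
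\]
Insert the second formula into the first and replace $\D\si$ using \eqref{EL}. Since $\sL_{PP}$ is symmetric, the result is \eqref{id1}.

Next put $w:=\D u-\sV(\cdot,u)$, so that $\si=\sH_pw$ and $\D\si=\sH_p\D w+(\D\sH_p)w$. By \eqref{EL}, the vector $\sL_\eta-\sH_p\D w$ is a multiple of $w$, so it is annihilated by $|w|^2I-w\otimes w$. By \eqref{der}, the last factor in \eqref{F} is $\sL_\eta$, and we may therefore replace it by $\sH_p\D w$. This gives
\[
\begin{split}
\mF_\infty(\cdot,u,\D u,\D^2u)&=\sH_p^2|w|^2\D w+\sH_p\big(\sH_x+\sH_\eta\cdot\D u\big)w-\sH_p^2\big(|w|^2I-w\otimes w\big)\D w\\
&=\big(\sH_x+\sH_\eta\cdot\D u+\sH_p\,w\cdot\D w\big)\,\sH_pw=(\D\ell)\,\si.\qedhere
\end{split}
\]
\end{proof}

\section{Compactness in $C^1$ and existence of Absolute Minimisers}

In this section we prove items (1) and (3) of Theorem \ref{main}. Let $\La:=E_\infty(b,\Om)\geq1$.

\begin{lemma}[The $L^m$ minimisers]\label{min}
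For each $m\ge2$, the functional $E_m(\cdot,\Om)$ has a minimiser over $W^{1,2m}_b(\Om,\R^N)$. Every minimiser $u^m$ is a $C^2$ solution of \eqref{EL} on $\Om$, and
\begin{equation}\label{basic}
\int_\Om(\ell_m)^m\le|\Om|\La^m,\qquad \sup_\Om|u^m|\le r,
\end{equation}
with $r$ independent of $m$.
\end{lemma}

\begin{proof}
\textbf{Step 1: existence.} It suffices to minimise over those $u\in W^{1,2m}_b(\Om,\R^N)$ with $E_m(u,\Om)\le|\Om|\La^m$, since $b$ is one of them. For such $u$, H\"older's inequality gives $\int_\Om\ell\le|\Om|\La$. With $a:=\inf\Om$, we deduce from \eqref{conv} that
\[
|u(x)|\le|b(a)|+C|\Om|\La+C\int_a^x|u|.
\]
By Gronwall's inequality, $|u|\le r$ with $r$ independent of $m$. By \eqref{growth}, these maps form a bounded subset of $W^{1,2m}(\Om,\R^N)$. The integrand $f:=\sL^m$ satisfies
\[
f_{PP}=m\sL^{m-1}\sL_{PP}+m(m-1)\sL^{m-2}\sL_P\otimes\sL_P\ge c_0I .
\]
So a minimiser exists by Tonelli's theorem, and every minimiser satisfies \eqref{basic}.

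\textbf{Step 2: regularity.} Let $u$ be a minimiser. By \eqref{growth}, $|f_\eta|+|f_P|$ is at most a multiple of $(1+|P|^2)^m$ when $|\eta|\le r+1$. Hence for $\phi\in C^\infty_c(\Om,\R^N)$ we may differentiate $t\mapsto E_m(u+t\phi,\Om)$ at $t=0$ under the integral sign. The du Bois-Reymond lemma then gives $\xi_0\in\R^N$ such that
\begin{equation}\label{dbr}
f_P(\cdot,u,\D u)=\xi\ \text{ a.e.},\qquad \xi(x):=\xi_0+\int_a^xf_\eta(\cdot,u,\D u).
\end{equation}
Since $f_{PP}\ge c_0I$, the map $f_P(x,\eta,\cdot)$ is a bijection of $\R^N$. Call its inverse $\Psi(x,\eta,\cdot)$. As $f_P$ is $C^1$, the implicit function theorem shows that $\Psi$ is $C^1$ on $\Om\times\R^N\times\R^N$.

Now $\D u=\Psi(\cdot,u,\xi)$ a.e., and the right-hand side is continuous, so $u$ is $C^1$. Then $\xi$ is $C^1$, and the same formula shows that $u$ is $C^2$. Differentiating \eqref{dbr} gives \eqref{EL}.
\end{proof}

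\begin{lemma}[Uniform estimates]\label{est}
There are $C$ and $m_0$ such that, for all $m\ge m_0$, inequality \eqref{key} holds and $\|u^m\|_{C^{1,1/2}(\overline\Om)}\le C$.
\end{lemma}

\begin{proof}
\textbf{Step 1: inequality \eqref{key} where $\ell_m\leq3\La$.} By \eqref{growth}, the set
\[
K:=\big\{(x,\eta,P)\in\overline\Om\times\R^N\times\R^N:\ |\eta|\le r,\ \sL(x,\eta,P)\le3\La\big\}
\]
is compact. On $K$ we therefore have $|R|\le C$ and $\sL_{PP}^{-1}\ge C^{-1}I$. Since $m-1\ge m/2$, identity \eqref{id1} gives a constant $C_1$, independent of $m$, with
\begin{equation}\label{cond}
\big(1+m|\si_m|^2\big)|\D\ell_m|\le C_1\quad\text{on }\{\ell_m\le3\La\}.
\end{equation}

\textbf{Step 2: $\ell_m\le3\La$ everywhere.} By \eqref{basic}, $\ell_m\le\La$ at some point of $\Om$, and the set $\{\ell_m\ge2\La\}$ has measure at most $2^{-m}|\Om|$. Suppose that $\ell_m>3\La$ somewhere. Then there is an interval on which $2\La\le\ell_m\le3\La$ and at whose ends $\ell_m$ takes these two values. By \eqref{cond} its length is at least $\La/C_1$, so $\La/C_1\le2^{-m}|\Om|$. This fails for all $m$ beyond some $m_0$.

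From now on let $m\ge m_0$. Then $(\cdot,u^m,\D u^m)$ takes values in $K$. Hence \eqref{key} holds, and $\D u^m$ and $\si_m$ are bounded uniformly in $m$.

\textbf{Step 3: the H\"older bound.} By \eqref{EL} and \eqref{key},
\[
|\si_m||\D\si_m|\le|\si_m||\sL_\eta|+m|\si_m|^2|\D\ell_m|\le C.
\]
The map $z\mapsto|z|z$ is $C^1$ on $\R^N$, and its derivative has norm $2|z|$. So $|\si_m|\si_m$ is Lipschitz, uniformly in $m$. The inverse of this map is $\frac12$-H\"older continuous, because
\[
\big(|y|y-|z|z\big)\cdot(y-z)=\frac{|y|+|z|}2\Big(|y-z|^2+(|y|-|z|)^2\Big)\ge\frac12|y-z|^3 .
\]
Therefore $|\si_m(s)-\si_m(t)|\le C|s-t|^{1/2}$ for $s,t\in\Om$. Finally, $\sL_{PP}\ge c_0I$ and $\sL_P$ is Lipschitz on bounded sets, so
\[
\begin{split}
c_0|\D u^m(s)-\D u^m(t)|&\le\big|\si_m(s)-\sL_P\big(s,u^m(s),\D u^m(t)\big)\big|\\
&\le|\si_m(s)-\si_m(t)|+C|s-t|\le C|s-t|^{1/2}.\qedhere
\end{split}
\]
\end{proof}

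\begin{proof}[Proof of items (1) and (3) of Theorem \ref{main}]
By Lemma \ref{est} and the Arzel\`a--Ascoli theorem, every subsequence of $(u^m)$ has a further subsequence converging in $C^1(\overline\Om,\R^N)$. The limit $u^\infty$ lies in $C^{1,1/2}(\overline\Om,\R^N)$ and equals $b$ on $\partial\Om$. This is item (3). All limits in $m$ are henceforth taken along this subsequence.

Let $\Om'\subseteq\Om$ be open, and extend $\phi\in W^{1,\infty}_0(\Om',\R^N)$ by zero. By minimality of $u^m$,
\[
\big\|\sL(\cdot,u^m,\D u^m)\big\|_{L^m(\Om')}\le\big\|\sL(\cdot,u^m+\phi,\D u^m+\D\phi)\big\|_{L^m(\Om')}.
\]
By item (3), both functions inside the norms converge in $L^\infty(\Om')$ to the corresponding expressions for $u^\infty$. Whenever $g_m\to g$ in $L^\infty(\Om')$, we have $\|g_m\|_{L^m}\to\|g\|_{L^\infty}$, since $\|g_m-g\|_{L^m}\le|\Om'|^{1/m}\|g_m-g\|_{L^\infty}\to0$. Letting $m\to\infty$ gives \eqref{AM}.
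\end{proof}

\section{Partial regularity and existence of $\mD$-solutions}

It remains to pass to the limit in the equations. By \eqref{F} and \eqref{der},
\begin{equation}\label{split}
\mF_\infty(x,\eta,P,X)=|\sL_P(x,\eta,P)|^2X+G(x,\eta,P),
\end{equation}
where $G$ is continuous. Moreover, $\sL_P=0$ exactly when $P=\sV(x,\eta)$, and $G=0$ at such points. In particular, $\si_\infty:=\sL_P(\cdot,u^\infty,\D u^\infty)$ does not vanish on the open set $U:=\Om\setminus Z$.

\begin{proof}[Proof of items (2) and (4) of Theorem \ref{main}]
\textbf{Step 1: item (4).} By \eqref{split}, \eqref{id2} and \eqref{key},
\[
\Big||\si_m|^2\D^2u^m+G(\cdot,u^m,\D u^m)\Big|=|\si_m||\D\ell_m|\le\frac{C|\si_m|}{1+m|\si_m|^2}\le\frac C{\sqrt m}.
\]
Together with item (3), this shows that
\[
\D^2u^m\longrightarrow-|\si_\infty|^{-2}\,G(\cdot,u^\infty,\D u^\infty)\quad\text{locally uniformly on }U.
\]
Hence $u^\infty$ is $C^2$ on $U$ and solves the system there classically. In the interior of $Z$ we have $\D u^\infty=\sV(\cdot,u^\infty)$, whose right-hand side is $C^1$, so $u^\infty$ is $C^2$ there too. These two sets cover $\Om\setminus S$. As the boundary of a closed subset of $\overline\Om$, the set $S$ is compact and nowhere dense.

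\textbf{Step 2: item (2).} Consider
\[
\Phi(x,X):=\min\Big\{1,\ \big|\mF_\infty\big(x,u^\infty(x),\D u^\infty(x),X\big)\big|\Big\}.
\]
By \eqref{split}, $\Phi(x,\cdot)\equiv0$ if $x\in Z$, while $\Phi(x,X)=1$ for large $|X|$ if $x\in U$. So $\Phi(x,\cdot)$ extends continuously to $\Rb$, and $\Phi\in L^1(\Om,C^0(\Rb))$. For every $x\in\Om$,
\[
\Phi\big(x,\D^{1,h}\D u^\infty(x)\big)\longrightarrow0\quad\text{as }h\to0 ;
\]
this is trivial on $Z$ and follows from Step 1 on $U$. Let $\vartheta$ be any diffuse second derivative of $u^\infty$. By \eqref{young} and dominated convergence,
\[
\int_\Om\int_{\Rb}\Phi(x,X)\,d[\vartheta(x)](X)\,dx=0.
\]
Thus, for a.e.\ $x$, the non-negative continuous function $\Phi(x,\cdot)$ vanishes on the support of $\vartheta(x)$. This is item (2), and the proof of Theorem \ref{main} is complete.
\end{proof}

We close with the example announced in the introduction. It plays no role in the proof.

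\begin{example}[The singular set may accumulate at $\partial\Om$]\label{ex}
Take $N=1$, $\Om=(0,1)$, $\sV=0$ and
\[
g(x):=x^3\big|\sin(\pi/x)\big|,\qquad \sH(x,\eta,p):=2+p-\frac12g(x)^2,\qquad b(x):=x\int_0^1g .
\]
Since $g^2\in C^2([0,1])$, the hypotheses of Theorem \ref{main} hold, and so do those of \cite{K}. The function $v(x):=\int_0^xg$ equals $b$ on $\partial\Om$ and has $E_\infty(v,\Om)=2$.

Let $u^\infty$ be any subsequential limit of $L^m$ minimisers. Item (1) with $\Om'=\Om$ gives $E_\infty(u^\infty,\Om)\le2$, that is, $|\D u^\infty|\le g$. The boundary values then force $\D u^\infty=g$. So $u^\infty$ fails to be twice differentiable in $\Om$ exactly at the points $1/k$, $k\ge2$, and these do not form a compact subset of $\Om$.
\end{example}

\end{document}
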